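\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Sfin}{\mathsf S_{\mathrm{fin}}}

\title[Fan tightness and $H$-separability in products]{Countable fan tightness and $H$-separability are consistently productive}
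\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that products of countable spaces preserve countable fan tightness in the Miller model, and preserve $H$-separability in the Laver model. Both statements are thus independent of ZFC. The second one answers a question of Bardyla, Maesano and Zdomskyy. We also extend the Miller model theorem of Repov\v{s} and Zdomskyy on $M$-separable products from the spaces $C_p(Z)$ to all topological vector spaces.
\end{abstract}

\maketitle

\section{Introduction}

We study how three selective properties of topological spaces behave under products. A space $X$ has \emph{countable fan tightness} \cite{Ark86} if, whenever a point $x$ lies in the closure of each of the sets $D_n\subset X$, $n\in\w$, there are finite $F_n\subset D_n$ such that $x$ lies in the closure of $\bigcup_nF_n$. It is \emph{$M$-separable} \cite{Sch99} if any dense sets $D_n$, $n\in\w$, have finite subsets $F_n\subset D_n$ with dense union. It is \emph{$H$-separable} \cite{BBM09} if these $F_n$ can be chosen so that each non-empty open set meets all but finitely many of them. Separable spaces with countable fan tightness are $M$-separable, and the converse holds for the spaces $C_p(Z)$ of continuous real functions with the topology of pointwise convergence \cite{BBMT08}.

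A basic problem about each of these properties is whether it is consistently preserved by products of countable spaces. We solve this problem for the first and the third property, and obtain positive results for the second. Throughout, a product has finitely or countably many non-empty factors.

\begin{theorem}\label{fan}
In the Miller model, every countably tight product of spaces with countable fan tightness has countable fan tightness.

In particular, in this model countable fan tightness is preserved by products of countable spaces.
\end{theorem}

\begin{theorem}\label{msep}
In the Miller model, a product whose dense subspaces are all separable is $M$-separable in each of the following cases:
\begin{enumerate}
\item every factor either has countable fan tightness or is a Hausdorff Fr\'echet--Urysohn space;
\item all factors are $M$-separable, and all but at most one of them are topological vector spaces.
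\end{enumerate}
\end{theorem}

\begin{theorem}\label{hsep}
In the Laver model, a product of $H$-separable spaces is $H$-separable as soon as all its dense subspaces are separable.

In particular, in this model $H$-separability is preserved by products of countable spaces.
\end{theorem}

In each theorem the assumption on the product is a consequence of the conclusion, and it holds automatically if the factors are countable. The Miller and Laver models are obtained from a model of GCH by iterating the posets of \cite{Mil84} and \cite{Lav76}, respectively, $\w_2$ times with countable supports.

Under CH there are two Fr\'echet--Urysohn spaces $C_p(Z_0)$ and $C_p(Z_1)$, with $Z_0,Z_1\subset\mathbb R$, which have countable dense subgroups whose product is not $M$-separable \cite[\S 6]{MTZ16}. These spaces are $H$-separable and have countable fan tightness. So the statements of all three theorems are independent of ZFC. The two models cannot be interchanged: the examples of \cite{RZ10} refute the statement of Theorem~\ref{fan} in the Laver model, and the function spaces over the sets of reals from \cite{RZ19} refute that of Theorem~\ref{hsep} in the Miller model.

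Our starting point is the theorem of Repov\v{s} and Zdomskyy \cite{RZ20}, which is Theorem~\ref{msep}(2) for two factors, one of them of the form $C_p(Z)$. It builds on Zdomskyy's theorem \cite{Zdo18} that in the Miller model finite products of metrizable Menger spaces are Menger. The latter also gives Theorem~\ref{fan} for spaces $C_p(Z)$ with $Z$ second countable. The feature of function spaces used in \cite{RZ20} is that the neighborhood filters of their countable subspaces are Menger subsets of the Cantor cube. In the Miller model it follows that, for sets $D_n$ accumulating at a point, there are $\w_1$ sequences of finite sets $K_n\subset D_n$ such that each neighborhood of the point meets all terms of one of these sequences \cite[Lemma~2.6]{RZ20}.

Countable fan tightness gives no such control. Enumerate $\w^\w$ as $\{f_r:r\in2^\w\}$ and consider the almost disjoint sets $S_r=\{\la r\uhr n,k\ra:n\in\w,\ k\le f_r(n)\}$. Let $X=(2^{<\w}\times\w)\cup\{\infty\}$ be the subspace of the one-point compactification of the associated Mr\'owka--Isbell space. As a subspace of a countably tight compactum, $X$ has countable fan tightness \cite{AB96}. Each set $\{t\}\times\w$ accumulates at $\infty$. A choice of finite sets $K_t\subset\{t\}\times\w$ determines one function which bounds every $f_r$ such that all $K_t$ meet $X\setminus S_r$. Hence $\mathfrak d$ choices are needed, and $\mathfrak d=\w_2$ in the Miller model.

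For countable Fr\'echet--Urysohn factors, Barman and Dow \cite{BD12} derived the conclusion of Theorem~\ref{msep}(1) from PFA; see \cite{Dow25} for further models. Theorem~\ref{fan} also shows that Nogura's conjecture holds in the Miller model: a Fr\'echet--Urysohn product of two strongly Fr\'echet spaces is strongly Fr\'echet. Indeed, the strongly Fr\'echet spaces are the Fr\'echet--Urysohn spaces with countable fan tightness \cite{AB96}. Todor\v{c}evi\'c \cite{Tod03} proved this conjecture from OCA, which fails in the Miller model.

As for Theorem~\ref{hsep}, it was shown in \cite{RZ18} that in the Laver model the product of two countable $H$-separable spaces is $M$-separable. Bardyla, Maesano and Zdomskyy \cite{BMZ23} improved the conclusion to $mH$-separability, that is, $H$-separability for decreasing sequences of dense sets. They asked whether this extends to three or more factors, and whether $H$-separability itself is consistently preserved by finite products \cite[Question~1.5]{BMZ23}. Theorem~\ref{hsep} answers both questions affirmatively. The covering counterpart of this theorem, on products of Hurewicz sets of reals, is proved in \cite{RZ25}.

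As in \cite{RZ18,RZ20,Zdo18}, we use a lemma going back to Laver to approximate a new real by countably many reals of an intermediate model. In those papers the approximation serves to establish a strong property of one factor. We approximate both sides of an open rectangle at once, and show that the approximating rectangles can be chosen to meet all the given sets $D_n$. Their sides need not be neighborhoods. In Theorem~\ref{fan} an ultrafilter on the product decides which factor is responsible for a bad rectangle; this step and Lemma~\ref{frechet} are in the spirit of \cite{BD11,BD12}.

The product problem for arbitrary countable $M$-separable spaces, see \cite{BBMT08} and \cite[Question~1.2]{RZ20}, is not treated here. Our results suggest the following.

\begin{question}
\begin{enumerate}
\item In the Miller model, is the product of two countable $M$-separable topological groups $M$-separable?
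\item Can the statements of Theorems~\ref{fan} and~\ref{hsep} hold in the same model?
\end{enumerate}
\end{question}

\section{Proof of Theorems~\ref{fan} and \ref{msep}}\label{miller}

Both theorems are assembled at the end of the section from Lemmas~\ref{product}, \ref{frechet} and~\ref{vector}. We identify countable underlying sets with $\w$; for finite sets only the notation changes.

Let $\IP_{\w_2}$ be the Miller or the Laver iteration, let $G$ be generic for it over $V$, and let $V_\alpha=V[G\cap\IP_\alpha]$. We work in $V[G]$. We use the following standard facts about both iterations, see \cite{Bla10,BS89,Lav76}. For $\alpha<\w_2$, the model $V_\alpha$ has $\w_1$ reals, and $V[G]$ is its extension by the same iteration, computed in $V_\alpha$. No new reals appear at stages of uncountable cofinality. Taking the supremum of a suitable $\w_1$-sequence of stages, we obtain:
\begin{itemize}
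\item[(R)] Given a real and countably many functions from reals to reals, there is $\alpha<\w_2$ such that $V_\alpha$ contains the real and is closed under the functions.
\end{itemize}
Here any object coded by a subset of $\w$ counts as a real.

\begin{definition}\label{def}
\begin{enumerate}
\item For a family $\A$ of subsets of $X$, let $\A^+$ consist of the subsets of $X$ meeting every member of $\A$. If $\B$ is a family of subsets of $Y$, then $\A\otimes\B$ consists of the subsets of $X\times Y$ containing some $A\times B$ with $A\in\A$ and $B\in\B$.
\item Filters are proper but need not be free. The filter of all neighborhoods of a point $x$, open or not, is denoted by $\N_x$.
\item For filters $\OO,\N$ on the same set, $\Sfin(\OO^+,\N^+)$ means that any $D_n\in\OO^+$, $n\in\w$, have finite subsets $F_n\subset D_n$ with $\bigcup_nF_n\in\N^+$.
\item Let $\alpha<\w_2$ and $z\in\PP(\w)^k$, where $1\le k<\w$. A countable set $Q\subset\PP(\w)^k$ belonging to $V_\alpha$ \emph{captures} $z$ (over $V_\alpha$) if $z$ lies in every open set which is coded in $V_\alpha$ and contains $Q$.
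\end{enumerate}
\end{definition}

Thus countable fan tightness means that $\Sfin(\N_x^+,\N_x^+)$ holds for all $x$. To verify $\Sfin(\OO^+,\N^+)$ or $M$-separability, it suffices to treat decreasing sequences, cf.\ \cite[Lemma~2.1]{GS11}. Indeed, given finite $F_n\subset\bigcup_{m\ge n}D_m$, assign each point of $F_n$ to some $D_m$, $m\ge n$, containing it. Then each $D_m$ receives only finitely many points.

For the rest of this section $\IP_{\w_2}$ is the Miller iteration. Its iterands consist of the trees $T\subset\w^{<\w}$ in which every node extends to a splitting node, and every splitting node has infinitely many immediate successors. We write $\Split(T)$ for the set of splitting nodes, and $T_t$ for the set of nodes of $T$ comparable with $t$. The next statement is \cite[Lemma~2.2]{RZ20}, the Miller version of \cite[Lemma~14]{Lav76}; see also \cite[\S2]{Zdo18}. By coding, it applies to finite tuples of subsets of $\w$ as well.

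\begin{lemma}\label{approx}
Let $\dot z$ be a $\IP_{\w_2}$-name for a subset of $\w$. For densely many $p\in\IP_{\w_2}$ there are finite sets $U_s\subset\PP(\w)$, $s\in\Split(p(0))$, with the following property. Given $s\in\Split(p(0))$ and $N\in\w$, all but finitely many immediate successors $t$ of $s$ in $p(0)$ satisfy
\begin{equation}\label{eq}
p(0)_t{}^\frown p\uhr[1,\w_2)\ \forces\ \exists u\in U_s\ (u\cap N=\dot z\cap N).
\end{equation}
\end{lemma}

By \cite{BS89}, the Miller model satisfies $\mathfrak d=\w_2$ and contains a free ultrafilter $\U$ on $\w$ generated by the $\w_1$ sets in $\U\cap V$. It also satisfies NCF: for every free ultrafilter $\V$ on $\w$ there is a finite-to-one $\pi:\w\to\w$ with $\pi(\V)=\pi(\U)$. We fix $\U$ and write $g\le_\U f$ if $\{n:g(n)\le f(n)\}\in\U$.

Every set $S\subset\w^\w$ of size at most $\w_1$ is $\le_\U$-bounded. To see this, use $\mathfrak d>\w_1$ to pick a non-decreasing $f$ which is not bounded by any of the functions $n\mapsto g(\min(I\setminus n))$, where $g\in S$ and $I\in\U\cap V$. Then $f\le g$ cannot hold on the whole of such an $I$, and so $g\le_\U f$.

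\begin{lemma}\label{capture}
Let $\alpha<\w_2$ and $z\in\PP(\w)^k$.
\begin{enumerate}
\item Some countable $Q\in V_\alpha$ captures $z$.
\item If $Q_0\cup\dots\cup Q_m$ captures $z$ and each $Q_i$ is in $V_\alpha$, then some $Q_i$ captures $z$.
\item Suppose that $\{z_j:j\in\w\}$ captures $z$, and that $\la O_n:n\in\w\ra$ is a sequence of open sets coded in $V_\alpha$ with $z_j\in O_n$ for $j\le n$. Then $\{n:z\in O_n\}\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\alpha=0$. Take $p$ and $U_s$ as in Lemma~\ref{approx} for a name $\dot z$ for $z$. It suffices to show that $p$ forces $Q=\bigcup_sU_s$ to capture $\dot z$. Let $O\supset Q$ be an open set in $V$, let $q\le p$, and let $s$ be the first splitting node of $q(0)$. Then $s\in\Split(p(0))$. As $U_s$ is finite, there is $N$ such that every tuple agreeing below $N$ with a member of $U_s$ lies in $O$. Among the infinitely many immediate successors of $s$ in $q(0)$ there is some $t$ satisfying \eqref{eq}. The extension $q(0)_t{}^\frown q\uhr[1,\w_2)$ of $q$ forces $\dot z\in O$.

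(2) Otherwise take, for each $i$, an open $O_i\supset Q_i$ coded in $V_\alpha$ with $z\notin O_i$. Their union contradicts the assumption.

(3) For each $I\in\U\cap V$, the open set $\bigcup_{n\in I}O_n$ is coded in $V_\alpha$ and contains all $z_j$, so it contains $z$. Thus $\{n:z\in O_n\}$ meets every member of the ultrafilter $\U$.
\end{proof}

The empty set captures nothing, so a capturing set can always be enumerated by $\w$ in $V_\alpha$, possibly with repetitions. We shall apply Lemma~\ref{capture}(3) in two ways.

\begin{lemma}\label{transfer}
Suppose that a sequence of tuples $\la A_j,B_j,\dots\ra$, $j\in\w$, belongs to $V_\alpha$, and that its range captures $\la A,B,\dots\ra$.
\begin{enumerate}
\item Let $E_n=\w\setminus\bigcup_{j\le n}A_j$. Then $\{n:A\cap E_n\cap g(n)=\emptyset\}\in\U$ for every $g\in\w^\w\cap V_\alpha$. The same holds in the other coordinates.
\item Let $\la D_n:n\in\w\ra\in V_\alpha$ be a sequence of subsets of $\w\times\w$ such that every $A_j\times B_j$ meets every $D_n$. If $f$ is a $\le_\U$-bound for $\w^\w\cap V_\alpha$, then $A\times B$ meets $D_n\cap(f(n)\times f(n))$ for some $n$.
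\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{capture}(3) to the clopen sets
$$O_n=\{\la A',B',\dots\ra:A'\cap E_n\cap g(n)=\emptyset\}.$$

(2) Choose $g\in V_\alpha$ such that $A_j\times B_j$ meets $K_n=D_n\cap(g(n)\times g(n))$ whenever $j\le n$. Apply Lemma~\ref{capture}(3) to the clopen sets
$$O_n=\{\la A',B',\dots\ra:(A'\times B')\cap K_n\ne\emptyset\},$$
and use $g\le_\U f$.
\end{proof}

The next lemma provides functions $g$ with the property opposite to that in Lemma~\ref{transfer}(1). It is a local form of \cite[Lemma~2.4]{RZ20}; NCF is used in a similar way in \cite[\S5]{KSZ26}.

\begin{lemma}\label{select}
Let $\la E_n:n\in\w\ra$ be a decreasing sequence of subsets of $\w$. Assume one of the following:
\begin{enumerate}
\item $\OO,\N$ are filters on $\w$ satisfying $\Sfin(\OO^+,\N^+)$, and all $E_n$ are in $\OO^+$;
\item $\N$ is the family of non-empty open sets of an $M$-separable topology on $\w$, and all $E_n$ are dense.
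\end{enumerate}
Then there is $g\in\w^\w$ such that $\{n:A\cap E_n\cap g(n)\ne\emptyset\}\in\U$ for all $A\in\N$.
\end{lemma}

\begin{proof}
Assume (1). For each $m$ there is $h_m\in\w^\w$ such that
\begin{equation}\label{tails}
\bigcup_{n\ge m}\big(E_n\cap h_m(n)\big)\in\N^+.
\end{equation}
Put $h(n)=\max_{m\le n}h_m(n)$. For $A\in\N$ the set
$$T_A=\{n:A\cap E_n\cap h(n)\ne\emptyset\}$$
is infinite, and $T_{A\cap A'}\subset T_A\cap T_{A'}$. So some free ultrafilter $\V$ contains all $T_A$. Let $\pi$ be finite-to-one with $\pi(\V)=\pi(\U)$. For $I\in\U\cap V$ and $n\in\w$, pick $i(I,n)\in\pi[I]$ whose fiber under $\pi$ is contained in $[n,\infty)$, and let $g_I(n)$ be the maximum of $h$ on this fiber. Let $g$ be a $\le_\U$-bound for the $\w_1$ functions $g_I$.

Given $A\in\N$, we have $\pi[T_A]\in\pi(\U)$, so $\pi[I]\subset\pi[T_A]$ for some $I\in\U\cap V$. For every $n$ the fiber of $i(I,n)$ then contains some $n'\in T_A$. Since $n'\ge n$,
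$$A\cap E_n\cap g_I(n)\supset A\cap E_{n'}\cap h(n')\ne\emptyset.$$
As $g_I\le_\U g$, the function $g$ is as required.

This argument used only \eqref{tails} and the fact that $\N$ is a filter. Under (2) it therefore applies to each $\N_x$, $x\in\w$. A $\le_\U$-bound for the countably many resulting functions works for all non-empty open sets.
\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{product}
In the Miller model, let $\OO_i,\N_i$ be filters on $\w$ satisfying $\Sfin(\OO_i^+,\N_i^+)$ for $i=0,1$. Then
$$\Sfin\big((\OO_0\otimes\OO_1)^+,(\N_0\otimes\N_1)^+\big)$$
holds.
\end{lemma}

\begin{proof}
Let $\la D_n:n\in\w\ra$ be a decreasing sequence in $(\OO_0\otimes\OO_1)^+$. There is an ultrafilter $\W$ on $\w\times\w$ which extends $\OO_0\otimes\OO_1$ and contains all $D_n$. Let $\W_0,\W_1$ be its images under the two projections. Since $\OO_i\subset\W_i$, we have $\W_i\subset\OO_i^+$.

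By (R), there is $\alpha<\w_2$ such that $\la D_n:n\in\w\ra\in V_\alpha$ and, for $i=0,1$:
\begin{itemize}
\item[$(i)$] $\{j:A_j\in\W_i\}\in V_\alpha$ for every sequence $\la A_j:j\in\w\ra\in V_\alpha$ of subsets of $\w$;
\item[$(ii)$] for every decreasing sequence $\la E_n:n\in\w\ra\in V_\alpha$ of members of $\OO_i^+$, some $g\in V_\alpha$ satisfies the conclusion of Lemma~\ref{select} for $\N_i$.
\end{itemize}
Note that the function $g$ in $(ii)$ works for all members of $\N_i$, including those outside $V_\alpha$. Let $f$ be a $\le_\U$-bound for $\w^\w\cap V_\alpha$, and put $F_n=D_n\cap(f(n)\times f(n))$. Fix $A\in\N_0$ and $B\in\N_1$. We show that $A\times B$ meets some $F_n$.

Let $Q$ capture $\la A,B\ra$ over $V_\alpha$. It is the union of the sets
\begin{align*}
Q_0&=\{\la A',B'\ra\in Q:A'\notin\W_0\},\\
Q_1&=\{\la A',B'\ra\in Q:B'\notin\W_1\},\\
Q_2&=\{\la A',B'\ra\in Q:A'\in\W_0\text{ and }B'\in\W_1\}.
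\end{align*}
These belong to $V_\alpha$ by $(i)$, so one of them captures $\la A,B\ra$. Enumerate it in $V_\alpha$ as $\{\la A_j,B_j\ra:j\in\w\}$.

Suppose that it is $Q_0$. Then the sets $E_n=\w\setminus\bigcup_{j\le n}A_j$ belong to $\W_0$, and hence to $\OO_0^+$. By $(ii)$, there is $g\in V_\alpha$ such that $\{n:A\cap E_n\cap g(n)\ne\emptyset\}\in\U$. This contradicts Lemma~\ref{transfer}(1). The set $Q_1$ is excluded symmetrically.

So it is $Q_2$. Then every $A_j\times B_j$ belongs to $\W$ and therefore meets every $D_n$. By Lemma~\ref{transfer}(2), $A\times B$ meets some $F_n$.
\end{proof}

Allowing $\OO_i\ne\N_i$ lets us include Fr\'echet--Urysohn spaces, which need not have countable fan tightness.

\begin{lemma}\label{frechet}
Let $x$ be a point of a Hausdorff Fr\'echet--Urysohn space. There is a filter $\OO$ with a base of open sets such that $\Sfin(\OO^+,\N_x^+)$ holds.
\end{lemma}

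\begin{proof}
If $x$ is isolated, take $\OO=\N_x$. Otherwise fix points $x_m\ne x$ converging to $x$, and let $\OO$ be generated by the open sets containing $x_m$ for all but finitely many $m$. The closure of a member of $\OO^+$ contains $x_m$ for infinitely many $m$. So, given $D_n\in\OO^+$, we can choose $m_0<m_1<\cdots$ with $x_{m_n}\in\overline{D_n}$.

Let $S_n$ be the intersection of $D_n$ with an open neighborhood of $x_{m_n}$ whose closure misses $x$. Then $x_{m_n}\in\overline{S_n}$ for all $n$, so $x$ lies in the closure of $\bigcup_nS_n$. Let $S\subset\bigcup_nS_n$ be the range of a sequence converging to $x$. The sets $F_n=S\cap S_n$ are finite because $x\notin\overline{S_n}$, and their union is $S\in\N_x^+$.
\end{proof}

We turn to vector spaces. For an abelian topological group $X$ and $a\in X$, let $R(a)$ be the set of all pairs $\la A,C\ra$ of subsets of $X$ such that
$$\forall x\in X\ \forall m\ge1\ \ (mx\in C-C\ \Rightarrow\ a+x\in A).$$
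A failure of this condition is witnessed by two points of $C$ and one point outside $A$. Hence $R(a)$ is closed in $\PP(X)^2$.

\begin{lemma}\label{grid}
Let $\la A_j,C_j\ra\in R(a)$ for $j<k$, where $k\geq 1$ and no $A_j$ is a neighborhood of $a$. Then $\bigcup_{j<k}C_j$ has empty interior.
\end{lemma}

\begin{proof}
Suppose that $w$ is an interior point of the union. For each $j$ there are points $x_j$ arbitrarily close to $0$ with $a+x_j\notin A_j$. Choose them so close to $0$ that
$$w_t=w+\sum_{j<k}t_jx_j\in\bigcup_{j<k}C_j\quad\text{for all }t\in\{0,\dots,k\}^k.$$
If $t$ and $t'$ differ only in the $j$th coordinate and $t_j>t'_j$, then $w_t-w_{t'}=mx_j$ for some $m\ge1$. By the definition of $R(a)$, the points $w_t,w_{t'}$ cannot both lie in $C_j$. Thus $w_t\in C_j$ for at most $(k+1)^{k-1}$ tuples $t$. This gives $(k+1)^k\le k(k+1)^{k-1}$, which is false.
\end{proof}

\begin{lemma}\label{vector}
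In the Miller model, let $X,Y$ be countable $M$-separable spaces, where $X$ is an additive subgroup of a topological vector space. Then $X\times Y$ is $M$-separable.
\end{lemma}

\begin{proof}
Let $\la D_n:n\in\w\ra$ be a decreasing sequence of dense subsets of $X\times Y$. By (R), there is $\alpha<\w_2$ such that $V_\alpha$ contains this sequence and the addition of $X$, and:
\begin{itemize}
\item[$(i)$] $\{j:A_j\in\N_a\}\in V_\alpha$ for every $a\in X$ and every sequence $\la A_j:j\in\w\ra\in V_\alpha$ of subsets of $X$;
\item[$(ii)$] for every decreasing sequence in $V_\alpha$ of dense subsets of $X$, or of $Y$, some $g\in V_\alpha$ satisfies the conclusion of Lemma~\ref{select} for the non-empty open subsets of that space.
\end{itemize}
Let $f$ be a $\le_\U$-bound for $\w^\w\cap V_\alpha$, and put $F_n=D_n\cap(f(n)\times f(n))$. Fix non-empty open $A\subset X$ and $B\subset Y$. We show that $A\times B$ meets some $F_n$.

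Pick $a\in A$. In the ambient vector space choose a balanced neighborhood $W$ of $0$ with $(a+W)\cap X\subset A$, and an open neighborhood $W'$ of $0$ with $W'-W'\subset W$. Put $C=W'\cap X$. For $m\ge1$, $mx\in W$ implies $x\in W$, and so $\la A,C\ra\in R(a)$.

Let $Q$ capture $\la A,B,C\ra$ over $V_\alpha$. The triples $\la A',B',C'\ra$ with $\la A',C'\ra\notin R(a)$ form an open set which is coded in $V_\alpha$ and omits $\la A,B,C\ra$. By Lemma~\ref{capture}(2), we may discard them from $Q$. By $(i)$ and Lemma~\ref{capture}(2) again, we may assume that $Q$, enumerated in $V_\alpha$ as $\{\la A_j,B_j,C_j\ra:j\in\w\}$, falls under one of three cases.
\smallskip

Case $a)$ No $A_j$ is a neighborhood of $a$. By Lemma~\ref{grid}, the sets $E_n=X\setminus\bigcup_{j\le n}C_j$ are dense. As $C$ is non-empty and open, $(ii)$ gives $g\in V_\alpha$ with $\{n:C\cap E_n\cap g(n)\ne\emptyset\}\in\U$. This contradicts Lemma~\ref{transfer}(1).
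\smallskip

Case $b)$ Every $A_j$ is a neighborhood of $a$, and every $A_j\times B_j$ misses some $D_m$. Then for each $n$ the set $\big(\bigcap_{j\le n}A_j\big)\times\big(\bigcup_{j\le n}B_j\big)$ misses the dense set $D_m$ for large $m$. Its first side has non-empty interior, so its second side has empty interior. Thus the sets $Y\setminus\bigcup_{j\le n}B_j$ are dense, and we reach the same contradiction with $B$ in place of $C$.
\smallskip

Case $c)$ Every $A_j\times B_j$ meets every $D_n$. Then $A\times B$ meets some $F_n$ by Lemma~\ref{transfer}(2).
\end{proof}

It remains to put the lemmas together. We first note that Theorems~\ref{fan}, \ref{msep} and~\ref{hsep} all reduce to finite products. Their hypotheses pass to finite subproducts. Given subsets $D_n$ of an infinite product, apply the finite case to the projections of $D_n$, $n\ge k$, to the first $k+1$ factors. Lift the selected sets to finite sets $F^k_n\subset D_n$. Since a basic open set depends on finitely many coordinates, the sets $F_n=\bigcup_{k\le n}F^k_n$ are as required.

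\begin{proof}[Proof of Theorem~\ref{fan}]
Let $x=\la x_i:i<k\ra$ lie in the closure of each $D_n\subset\prod_{i<k}X_i$. By countable tightness we may assume that all $D_n$ are countable. Since countable fan tightness is hereditary, we may then assume that all $X_i$ are countable. We have $\N_x=\N_{x_0}\otimes\dots\otimes\N_{x_{k-1}}$, so $\Sfin(\N_x^+,\N_x^+)$ follows from Lemma~\ref{product} by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{msep}]
Let $D_n$, $n\in\w$, be dense in $X=\prod_{i<k}X_i$. By the hypothesis, we may assume that they are countable. Replace each $X_i$ by a countable subspace containing the projections of all $D_n$, chosen to be a subgroup if $X_i$ is a vector space. This subspace is dense, so it inherits from $X_i$ each of the topological properties in the statement. It suffices to show that the resulting countable product is $M$-separable.

In case (2) this follows from Lemma~\ref{vector} by induction on $k$.

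In case (1), fix $x\in X$. For each $i$ there is a filter $\OO_i$ on $X_i$ with a base of open sets such that $\Sfin(\OO_i^+,\N_{x_i}^+)$ holds: use either $\N_{x_i}$ or Lemma~\ref{frechet}. By Lemma~\ref{product}, $\Sfin(\OO^+,\N_x^+)$ holds for $\OO=\OO_0\otimes\dots\otimes\OO_{k-1}$. Every dense subset of $X$ belongs to $\OO^+$. Now partition $\w$ into infinite sets $I_x$, $x\in X$. For each $x$ choose finite $F_n\subset D_n$, $n\in I_x$, whose union has $x$ in its closure. Then $\bigcup_{n\in\w}F_n$ is dense.
\end{proof}

\section{Proof of Theorem~\ref{hsep}}

In this section $\IP_{\w_2}$ is the Laver iteration. Its iterands consist of the trees $T\subset\w^{<\w}$ which have a stem such that every node extending the stem has infinitely many immediate successors. These nodes form $\Split(T)$. Lemma~\ref{approx} holds word for word for this iteration: this is \cite[Lemma~14]{Lav76}, in the form used in \cite{RZ18}. The next lemma takes the place of capturing. It gives good approximations at almost every level, with a bound that does not depend on the real being approximated.

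\begin{lemma}\label{levels}
Let $\alpha<\w_2$, let $\ell\in\w^\w$ be the Laver real added over $V_\alpha$ at stage $\alpha$, and let $A,B\subset\w$. Then $V_\alpha$ contains a sequence $\la\la A_j,B_j\ra:j\in\w\ra$ and a family $\la J_s:s\in\w^{<\w}\ra$ of finite subsets of $\w$ with the following property. For every $h:\w^{<\w}\to\w$ in $V_\alpha$ and all but finitely many $n$:
\begin{enumerate}
\item $h(\ell\uhr n)\le\ell(n)$;
\item for some $j\in J_{\ell\uhr n}$, the pairs $\la A_j,B_j\ra$ and $\la A,B\ra$ agree below $h(\ell\uhr n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\alpha=0$. Let $g:\w^{<\w}\to\w$ be in $V$. Any Laver tree can be pruned, keeping its stem, so that each splitting node $s$ only has immediate successors $s^\frown k$ with $k\ge g(s)$. By genericity, $g(\ell\uhr n)\le\ell(n)$ for all but finitely many $n$. This proves (1).

Take $p\in G$ and sets $U_s$ as in Lemma~\ref{approx} for a name for $\la A,B\ra$. In $V$, enumerate $\bigcup_sU_s$ as $\{\la A_j,B_j\ra:j\in\w\}$ and choose finite $J_s$ with $U_s=\{\la A_j,B_j\ra:j\in J_s\}$. For $s\notin\Split(p(0))$ put $J_s=\emptyset$.

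Given $h\in V$, choose $g\in V$ such that \eqref{eq} holds with $N=h(s)$ whenever $s\in\Split(p(0))$, $t=s^\frown k\in p(0)$ and $k\ge g(s)$. For all but finitely many $n$, this applies to $s=\ell\uhr n$ and $t=\ell\uhr(n+1)$. The condition in \eqref{eq} then belongs to $G$, which gives (2).
\end{proof}

\begin{definition}
Let $\A$ be a family of non-empty subsets of a countable set which is closed under supersets. We call $\A$ an \emph{$H$-family} if any $D_n\in\A^+$, $n\in\w$, have finite subsets $F_n\subset D_n$ such that each $A\in\A$ meets $F_n$ for all but finitely many $n$.
\end{definition}

A countable space is $H$-separable exactly when its subsets with non-empty interior form an $H$-family.

\begin{lemma}\label{hproduct}
In the Laver model, if $\A$ and $\B$ are $H$-families on $\w$, then $\A\otimes\B$ is an $H$-family.
\end{lemma}

\begin{proof}
Let $D_n\in(\A\otimes\B)^+$ for $n\in\w$. By (R), there is $\alpha<\w_2$ such that $\la D_n:n\in\w\ra\in V_\alpha$ and, for $\C\in\{\A,\B\}$ and every sequence $\la E_j:j\in\w\ra\in V_\alpha$ of subsets of $\w$:
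\begin{itemize}
\item[$(i)$] $\{j:E_j\in\C\}\in V_\alpha$;
\item[$(ii)$] if all $E_j$ are in $\C^+$, then $V_\alpha$ contains a sequence of finite sets $K_j\subset E_j$ such that each member of $\C$ meets $K_j$ for all but finitely many $j$.
\end{itemize}
Let $\ell$ be the Laver real added at stage $\alpha$, and put $F_n=D_n\cap(\ell(n)\times\ell(n))$. Fix $A\in\A$ and $B\in\B$. We show that $A\times B$ meets $F_n$ for all but finitely many $n$. Let $A_j,B_j,J_s$ be given by Lemma~\ref{levels}.

Put $E_j=\w\setminus A_j$ if $A_j\notin\A$, and $E_j=\w$ otherwise. This sequence is in $V_\alpha$ by $(i)$. Its terms are in $\A^+$, because $\A$ is closed under supersets. Take $\la K_j:j\in\w\ra\in V_\alpha$ as in $(ii)$. Since $A$ meets every $E_j$, we can enlarge finitely many $K_j$ inside $E_j$ so that $A$ meets every $K_j$. The modified sequence is still in $V_\alpha$. If $A_j\notin\A$, then $A_j$ misses $K_j$. Therefore, for every $j$,
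\begin{equation}\label{testA}
A_j\cap K_j=A\cap K_j\ \Longrightarrow\ A_j\in\A.
\end{equation}
In the same way we get a sequence $\la L_j:j\in\w\ra\in V_\alpha$ of finite sets such that, for every $j$,
\begin{equation}\label{testB}
B_j\cap L_j=B\cap L_j\ \Longrightarrow\ B_j\in\B.
\end{equation}

Call $j$ \emph{good} if $A_j\in\A$ and $B_j\in\B$. The set of good indices is in $V_\alpha$, and for good $j$ the rectangle $A_j\times B_j$ meets every $D_n$. As the sets $J_s$ are finite, there is $h:\w^{<\w}\to\w$ in $V_\alpha$ such that, for all $s$ and all $j\in J_s$:
\begin{itemize}
\item $K_j\cup L_j\subset h(s)$;
\item if $j$ is good, then $A_j\times B_j$ meets $D_{|s|}\cap(h(s)\times h(s))$.
\end{itemize}

Let $n$ be large enough for both conclusions of Lemma~\ref{levels} to hold for this $h$, and let $s=\ell\uhr n$. Take $j\in J_s$ such that $\la A_j,B_j\ra$ agrees with $\la A,B\ra$ below $h(s)$. By \eqref{testA} and \eqref{testB}, $j$ is good. So $A_j\times B_j$ contains a point of $D_n\cap(h(s)\times h(s))$. This point lies in $A\times B$ by the choice of $j$, and it lies in $F_n$ because $h(s)\le\ell(n)$.
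\end{proof}

\begin{proof}[Proof of Theorem~\ref{hsep}]
As noted in Section~\ref{miller}, it suffices to consider a finite product $X=\prod_{i<k}X_i$. Given dense sets $D_n\subset X$, we may assume that they are countable. Since $H$-separability passes to dense subspaces, we may then assume that all $X_i$ are countable. Let $\A_i$ be the $H$-family of subsets of $X_i$ with non-empty interior. By Lemma~\ref{hproduct} and induction, $\A_0\otimes\dots\otimes\A_{k-1}$ is an $H$-family. It consists exactly of the subsets of $X$ with non-empty interior, so $X$ is $H$-separable.
\end{proof}

Applied to neighborhood filters, Lemma~\ref{hproduct} also gives a local version of Theorem~\ref{hsep}: in the Laver model, finite products of countable spaces preserve the property of being weakly Fr\'echet in the strict sense, as defined in \cite{BBM09}.

\end{document}
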